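\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fB}{\mathfrak{B}}

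\begin{document}
\title{The Dimension of Approximately Optimal Noise Stable Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of Gaussian space into $k$ parts of given measures is $\epsilon$-optimal if its noise stability is within $\epsilon$ of the best possible in any dimension. De, Mossel and Neeman gave a computable bound on the dimension in which such a partition exists. We show that at correlation $\rho\in(0,1)$, dimension $O_\rho\big((\epsilon^{-1}\log^2(1/\epsilon))^{(1+\rho)/2}\big)$ suffices. This bound is sublinear in $1/\epsilon$ and independent of $k$, and the measures are matched exactly. We prove that the exponent $(1+\rho)/2$ is optimal for every $\rho$ below an absolute constant. For relative error $\epsilon$, dimension $O_\rho(\epsilon^{-1}\log^2k)$ suffices, and here the exponent of $\epsilon$ is optimal for every $\rho$.
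\end{abstract}

\section{Introduction}

\paragraph{Noise stability of partitions.}
Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $P_t$ be the Ornstein--Uhlenbeck semigroup. Throughout, $t>0$ and $\rho=e^{-t}$. A partition is a map $f:\R^n\to[k]$, where $[k]$ is identified with the vertices of the probability simplex $\Delta_k$. Its noise stability $\E\inr{f}{P_tf}$ is the probability that two $\rho$-correlated Gaussian points lie in the same part. For $\mu\in\Delta_k$, put
\[
\alpha_n(\mu)=\max\{\E\inr{f}{P_tf}\ :\ f:\R^n\to[k],\ \E f=\mu\},\qquad \alpha_\infty(\mu)=\sup_n\alpha_n(\mu).
\]
These quantities govern the stability of low-influence voting rules and the soundness of several hardness reductions \cite{IM}.

\paragraph{Two parts and more.}
For $k=2$, halfspaces are optimal by Borell's theorem \cite{Borell}, so one dimension is enough. For $k\ge3$ the optimal partitions are unknown in general. The natural candidates, simplex partitions, are not optimal for unequal measures \cite{HMN}. Lu \cite{Lu} recently showed that they also fail for equal measures when $k$ is large.

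\paragraph{How many dimensions?}
De, Mossel and Neeman \cite{DMN} showed that the measures and the optimal stability can both be approximated to within $\epsilon$ in a computable dimension $n_0(t,k,\epsilon)$. Their bound is of Ackermann type. Ghazi, Kamath and Raghavendra \cite{GKR} used a random projection to reduce it to $\exp(\mathrm{poly}(k,\frac1{1-\rho},\frac1\epsilon))$. Wang \cite{Wang} obtained $O_\rho((k^2/\epsilon)^4)$ from the same projection, in the more general setting of non-interactive simulation.

In a different direction, Heilman and Tarter \cite{HT} proved that $\alpha_{k-1}=\alpha_\infty$. After merging small parts, this also gives the bound $O_\rho(\epsilon^{-(1+\rho)/(1-\rho)})$, which does not involve $k$. For equal measures and $k\to\infty$, Lu \cite[Theorem 1.6]{Lu} proved that $\alpha_n/\alpha_\infty\to1$ if and only if $n/\log^2k\to\infty$.

\paragraph{The rate of convergence.}
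These results leave open how fast $\alpha_n$ approaches $\alpha_\infty$ when there are more parts than dimensions. We prove that
\begin{equation}\label{eq:rate}
\sup_{k}\sup_{\mu\in\Delta_k}\big(\alpha_\infty(\mu)-\alpha_n(\mu)\big)=n^{-2/(1+\rho)+o(1)}
\end{equation}
for every $t$ above an absolute constant. The upper bound in \eqref{eq:rate} holds for all $t>0$. For the remaining values of $t$ our lower bound is only $n^{-2-o(1)}$, so the following stays open.

\begin{question}
Does \eqref{eq:rate} hold for every $t>0$?
\end{question}

\section{Main theorem and overview of proof technique}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $t>0$, $k,n\ge2$ and $\mu\in\Delta_k$:
\begin{enumerate}
\item $\displaystyle\alpha_\infty(\mu)-\alpha_n(\mu)\le\frac{C}{(1-\rho)^3}\cdot\frac{\log^2n}{n^{2/(1+\rho)}}$.
\item $\displaystyle\alpha_\infty(\mu)-\alpha_n(\mu)\le\frac{C}{1-\rho}\cdot\frac{\log^2k}{n}\cdot\alpha_\infty(\mu)$.
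\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $t_0$ such that the following hold for all $t,\kappa>0$ and all sufficiently large $n$.
\begin{enumerate}
\item If $t\ge t_0$, there are $k\le n^{O(1)}$ and $\mu\in\Delta_k$ with $\alpha_\infty(\mu)-\alpha_n(\mu)\ge n^{-2/(1+\rho)-\kappa}$.
\item There are $k\le n^{O_t(1)}$ and $\mu\in\Delta_k$ with $\alpha_\infty(\mu)-\alpha_n(\mu)\ge\max\{n^{-1-\kappa}\alpha_\infty(\mu),\,n^{-2-\kappa}\}$.
\end{enumerate}
\end{theorem}

Thus the power of $n$ in Theorem~\ref{thm:upper}(2) is optimal for every $t$. By Lu's theorem, the factor $\log^2k$ there cannot be replaced by $o(\log^2k)$. We have not tried to optimize $t_0$.

\paragraph{Trading correlation for dimension.}
A random projection disturbs the measures of the parts at order $n^{-1/2}$, which is too much for us. Instead we add $n$ fresh coordinates, multiply the correlation of the old ones by $1-O(\log k/n)$, and optimize again. A second variation argument shows that the new optimizer all but ignores the old coordinates. As in \cite{GKR}, the fresh coordinates are normalized to lie on a sphere.

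\paragraph{Keeping the important directions.}
We leave the correlation unchanged in $O(n)$ well-chosen directions. The remaining directions matter about as much as the parts of measure below $1/n$, which gives the extra factor $n^{-(1-\rho)/(1+\rho)}$. This step combines the translations of Heilman and Tarter \cite{HT} with a penalty term, a device used for Gaussian isoperimetry in \cite{BBJ}.

\paragraph{From dilute partitions to Gaussian maxima.}
For Theorem~\ref{thm:lower} we take $m$ parts of small total measure and grind the rest of space into dust. Each of the $m$ parts must be nearly a halfspace. When $n<m$ the normals cannot be orthogonal, so the halfspaces overlap too much, and we show that bending them does not make up for this. For the sharp exponent we must also compute the gain from bending and check that it is essentially the same in every dimension.

Our comparison partition, in which Gaussian scores compete with a constant score, appears in \cite{Lu}. That paper also contains an asymptotic comparison of maxima, a relative form of Borell's theorem for small sets, and a fine analysis of curved maximizers when $\rho\to0$ as $k\to\infty$. We need polynomially small errors at fixed $\rho$, and we prove these estimates directly.

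\section{Applications}

Let $n_0(t,\epsilon)$ be the least $n$ such that $\alpha_n(\mu)\ge\alpha_\infty(\mu)-\epsilon$ for all $k$ and all $\mu\in\Delta_k$. Inverting the two theorems gives the following.

\begin{corollary}\label{cor:main}
For every $t>0$, as $\epsilon\to0$,
\[
\epsilon^{-1/2+o(1)}\le n_0(t,\epsilon)\le O_t\Big(\big(\epsilon^{-1}\log^2(1/\epsilon)\big)^{(1+\rho)/2}\Big).
\]
For $t\ge t_0$ we have $n_0(t,\epsilon)=\epsilon^{-(1+\rho)/2+o(1)}$.
\end{corollary}

\paragraph{Polynomial threshold functions.}
By \cite[Section 5]{DMN}, any partition of $\R^n$ can be replaced by a polynomial threshold function on the same $\R^n$, of explicit degree $d(k,\epsilon)$, at a cost of $\epsilon$ in the measures and in the stability. So the main theorem of \cite{DMN} holds with the dimension in Corollary~\ref{cor:main}. That theorem allows an error in the measures, but our lower bounds still apply to it, because $|\alpha_n(\mu)-\alpha_n(\mu')|\le2\|\mu-\mu'\|_1$.

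\paragraph{Non-interactive correlation distillation.}
Suppose two players hold $n$ pairs of $\rho$-correlated Gaussians, and each must output a symbol with law $\mu$. By Cauchy--Schwarz, their best agreement probability is $\alpha_n(\mu)$. Hence $n_0(t,\epsilon)$ is the number of samples they need to come within $\epsilon$ of the optimum, in the worst case over $\mu$.

\section{Preliminaries}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bPhi=1-\Phi$. The operator $T_s$ multiplies the Hermite component of degree $d$ by $s^d$, so $P_t=T_\rho$. For scalar or vector valued $g$, put
\[
S(g)=\E\inr{g}{T_\rho g},\qquad \theta=\frac{1-\rho}{1+\rho},\qquad\text{so that}\quad 1+\theta=\frac2{1+\rho}.
\]
For a set we write $S(A)=S(1_A)$. We use the following known results.
\begin{itemize}
\item \emph{Hypercontractivity} \cite{OD}: $\|T_sg\|_q\le\|g\|_r$ if $1<r\le q$ and $s^2\le\frac{r-1}{q-1}$. In particular
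\begin{equation}\label{eq:sse}
S(g)\le\|g\|_1^{1+\theta}\qquad\text{if }|g|\le1.
\end{equation}
\item \emph{The level-one inequality} \cite{OD}: $|\E[xg]|\le C\|g\|_1\sqrt{\log(e/\|g\|_1)}$ if $|g|\le1$.
\item \emph{Borell's theorem} \cite{Borell}: halfspaces maximize $S(A)$ among sets of given measure.
\item \emph{The Heilman--Tarter theorem} \cite{HT}: $\alpha_{k-1}(\mu)=\alpha_\infty(\mu)$ for $\mu\in\Delta_k$.
\item \emph{Nazarov's inequality} \cite{CCK}: the maximum of at most $m$ centered jointly Gaussian variables, each of variance at least $\sigma^2$, has density at most $C\sigma^{-1}\sqrt{\log 2m}$.
\end{itemize}

The value $\alpha_n(\mu)$ does not change if we allow $f:\R^n\to\Delta_k$. Indeed, $S$ is convex and weakly continuous on the weakly compact set of such $f$ with mean $\mu$. The extreme points of this set are partitions, since $\gamma$ has no atoms. We always assume that all $\mu_i$ are positive.

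\section{Reduction from arbitrary dimension to low dimension}

For $f:\R^N\to\Delta_k$ and a subspace $V\subseteq\R^N$, let $I_V(f)=\sum_a\|\partial_aT_{\sqrt\rho}f\|_2^2$, where the derivatives are taken along an orthonormal basis of $V^\perp$. Theorem~\ref{thm:upper} follows from two propositions.

\begin{proposition}\label{prop:compress}
Let $f:\R^N\to\Delta_k$ have mean $\mu$. Let $N,n\le k$, and suppose $h=200(\log k)/n\le1/2$. Then for every subspace $V$,
\[
\alpha_{n+\dim V}(\mu)\ge S(f)-h\,I_V(f)-k^{-5}.
\]
\end{proposition}

\begin{proposition}\label{prop:tail}
Let $f:\R^N\to[k]$ attain $\alpha_\infty(\mu)$, and let $\max\{2,\frac1{1-\rho}\}\le m<k$. Then there is a subspace $V$ with $\dim V\le6m$ and $I_V(f)\le C(1-\rho)^{-2}m^{-\theta}\log m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the second item we may assume $n<k$ and $h\le1/2$. Let $f$ be optimal on $\R^{k-1}$, and put $D=5(\log k)/(1-\rho)$. Splitting the Hermite expansion at degree $D$ gives $I_{\{0\}}(f)\le DS(f)+Dk^{-5}$. Since $S(f)\ge\sum\mu_i^2\ge1/k$, Proposition~\ref{prop:compress} gives the claim.

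For the first item put $m=\lfloor n/7\rfloor$. We may assume $m\ge C'(\log n)/(1-\rho)$ for a large constant $C'$, since otherwise the bound exceeds $1$. Merge the parts of measure below $m^{-3/\theta}$ into groups of measure at most $2m^{-3/\theta}$, all but one of measure at least $m^{-3/\theta}$. This gives $\mu'\in\Delta_{k'}$ with $k'\le2m^{3/\theta}$.

Merging does not decrease stability. By \eqref{eq:sse}, splitting the groups again costs at most $2m^{-3}$. So it suffices to treat $\mu'$, and we may assume $k'>n$. Take an optimal $f$ on $\R^{k'-1}$, choose $V$ by Proposition~\ref{prop:tail}, and apply Proposition~\ref{prop:compress} with $m$ in place of $n$. Then $h\le C(\log m)/(\theta m)\le1/2$, and the loss is at most $C(1-\rho)^{-3}m^{-1-\theta}\log^2m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compress}}

Put $r=\rho(1-h/2)$, $\rho'=\rho(1-h)$ and $\beta=k^7$. Let $Q_r$ be the Poisson operator on $\mathbb S^{n-1}$ with the uniform probability measure. It is a Markov operator and multiplies spherical harmonics of degree $l$ by $r^l$. On $V\times\mathbb S^{n-1}\times V^\perp$, let $T=T_\rho\otimes Q_r\otimes T_{\rho'}$. Inner products in this subsection include the expectation.

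By weak compactness, some $\Delta_k$-valued $g$ with mean $\mu$ maximizes
\[
\inr{g}{Tg}-\frac2\beta\,\E\sum_ig_i\log g_i .
\]
Comparing with $f$, and using $1-(1-h)^j\le hj$, we get
\begin{equation}\label{eq:start}
\inr g{Tg}\ge S(f)-hI_V(f)-2\beta^{-1}\log k.
\end{equation}

\paragraph{Optimality conditions.}
Let $u=Tg$. Since $T$ is positive semidefinite, $g$ remains a maximizer when the quadratic term is replaced by its linearization at $g$. Hence $g_i$ is proportional to $\exp(\beta(u_i-\lambda_i))$ for some $\lambda\in\R^k$. For $\R^k$-valued $\psi$, define $(\cL\psi)_i=\beta g_i(\psi_i-\sum_jg_j\psi_j)$. Then
\[
\inr\psi{\cL\psi}=\sum_{i<j}\E[w_{ij}\psi_{ij}^2],\qquad w_{ij}=\beta g_ig_j,\quad\psi_{ij}=\psi_i-\psi_j.
\]

Let $\psi$ be bounded, and let $c\in\R^k$ minimize $\inr{\psi-c}{\cL(\psi-c)}$. Call the minimum $W$. The function $\phi=\cL(\psi-c)$ has mean zero, so $g+s\phi$ is admissible for small $|s|$. The second derivative at $s=0$ gives $\inr\phi{T\phi}\le\beta^{-1}\E\sum\phi_i^2/g_i=W$. As $W=\inr\phi\psi$, Cauchy--Schwarz yields $W\le\inr\psi{T^{-1}\psi}$. Minimizing over each difference $c_i-c_j$ separately, we obtain
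\begin{equation}\label{eq:second}
\sum_{i<j}\Big(\E[w_{ij}\psi_{ij}^2]-\frac{\E[w_{ij}\psi_{ij}]^2}{\E w_{ij}}\Big)\le\inr\psi{T^{-1}\psi}.
\end{equation}

\paragraph{The optimizer ignores $V^\perp$.}
Fix a coordinate $x_a$ of $V^\perp$ and put $v=\partial_au$. Then $|v_i|\le(1-\rho'^2)^{-1/2}\le\sqrt k$, $\partial_ag=\cL v$ and $v=\rho'T\partial_ag$. Therefore
\[
I_a:=\inr v{\partial_ag}=\inr v{\cL v}=\inr v{T^{-1}v}/\rho'.
\]
Let $z$ denote the point of the sphere. Apply \eqref{eq:second} to $\psi=z_bv$ and sum over $b\le n$. The first terms on the left sum to $I_a$.

The operator $\sum_bz_bQ_r^{-1}z_b$ commutes with rotations, so it acts by a scalar on the harmonics of degree $l$. Multiplication by $z_b$ raises the degree by at most one, so this scalar is at most $r^{-l-1}$. Thus the right sides sum to at most $(\rho'/r)I_a\le(1-h/2)I_a$.

For each pair $i<j$ there is a unit vector $e$ such that
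\[
\sum_b\frac{\E[w_{ij}z_bv_{ij}]^2}{\E w_{ij}}=\frac{\E[w_{ij}(z\cdot e)v_{ij}]^2}{\E w_{ij}}\le\E[w_{ij}(z\cdot e)^2v_{ij}^2]\le\frac h4\E[w_{ij}v_{ij}^2]+8\beta k^{-24}.
\]
The last step uses $\Pr[(z\cdot e)^2>h/4]\le2e^{-nh/8}=2k^{-25}$. Altogether $hI_a/4\le8k^{-15}$, and so $\sum_aI_a\le k^{-6}$.

Let $\bar g$ be the average of $g$ over $V^\perp$. It has mean $\mu$. Expanding in eigenfunctions of $T$ shows that $\inr{\bar g}{T\bar g}\ge\inr g{Tg}-\sum_aI_a$.

\paragraph{Back to Gaussian space.}
Define $\tilde g(x,y)=\bar g(x,y/|y|)$ on $V\times\R^n$. On functions of $y/|y|$, rotation invariance makes the form $\inr\cdot{T_\rho\,\cdot}$ diagonal in spherical harmonics, with a multiplier $\lambda_l$ in degree $l$. If $Y$ is a normalized harmonic of degree $l$, the mean Hermite degree of $Y(y/|y|)$ equals its Dirichlet energy, which is $l(l+n-2)/(n-2)$. By Jensen's inequality, $\lambda_l\ge(\rho\cdot\rho^{l/(n-2)})^l$.

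This is at least $r^l$ when $\rho^l\ge k^{-7}$, and otherwise $r^l\le k^{-7}$. Hence $S(\tilde g)\ge\inr{\bar g}{T\bar g}-k^{-7}$. Together with \eqref{eq:start}, this proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}

Order the parts so that $\mu_1\ge\mu_2\ge\cdots$, and set
\[
s=m^{-\theta},\qquad D=\frac{12\log m}{1-\rho},\qquad\eta=\frac{1-\rho}{10D},\qquad\tau=\frac s{\eta m}.
\]
Then $d^2\rho^d\le m^{-2}$ for $d>D$, and $\sum_{i>m}S(f_i)\le s$ by \eqref{eq:sse}.

Consider nonnegative $g=(g_1,\dots,g_m)$ on $\R^N$ with $\sum g_i\le1$ and $\E g_i=\mu_i$. Write $u=T_{\sqrt\rho}g$, let $\Gamma=\Gamma(g)$ be the Gram matrix of $\partial_1u,\dots,\partial_Nu$ in $L^2$, and put $\Psi(g)=\tau\tr[\Gamma(\Gamma+\tau)^{-1}]$. Choose $g$ to maximize the weakly continuous functional $S+\eta\Psi$.

Let $W$ be the orthogonal complement of the $m$ vectors $\E[xg_i]$, and let $x_a$ be the coordinate along a unit vector $e\in W$. For small $\sigma$ of either sign, define $g^\sigma$ by substituting $\sqrt{1-\sigma^2}\,x_a+\sigma$ for $x_a$. The density of $N(\sigma,1-\sigma^2)$ with respect to $\gamma$ is $1+\sigma x_a+O(\sigma^3)$ in $L^1$. So $\E g^\sigma=\E g+O(\sigma^3)$. Mixing in a constant function with weight $O(|\sigma|^3)$ restores the means. The coefficient of $\sigma^2$ in $(S+\eta\Psi)(g^\sigma)$ is therefore at most zero.

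Taylor expansion of the Gaussian kernel gives, in every Sobolev norm,
\[
T_{\sqrt\rho}g^\sigma=u+\sigma\rho^{-1/2}\partial_au-\tfrac12\sigma^2(x_a\partial_a-\partial_a^2)u+O(\sigma^3).
\]
Hence the coefficient of $\sigma^2$ in $S(g^\sigma)$ is $(\rho^{-1}-1)\Gamma_{aa}$. With $B_{bc}=\E\inr{\partial_a\partial_bu}{\partial_a\partial_cu}$ and $X_{bc}=\E\inr{\partial_a\partial_bu}{\partial_cu}$, we also get $\Gamma(g^\sigma)=\Gamma+\sigma\Gamma_1+\sigma^2\Gamma_2+O(\sigma^3)$, where
\[
\Gamma_1=\rho^{-1/2}(X+X^T),\qquad\Gamma_2=(\rho^{-1}-1)B-\tfrac12(ee^T\Gamma+\Gamma ee^T).
\]
Let $R=(\Gamma+\tau)^{-1}$. Bessel's inequality gives $XRX^T\preceq B$. So the coefficient of $\sigma^2$ in $\Psi(g^\sigma)$ is
\[
\tau^2\tr(R^2\Gamma_2)-\tau^2\tr(R\Gamma_1R\Gamma_1R)\ge-\Gamma_{aa}-\tau\|R^{1/2}\Gamma_1R^{1/2}\|_F^2\ge-\Gamma_{aa}-4\rho^{-1}\tr B.
\]
It follows that $(1-\rho)\Gamma_{aa}\le\eta(\Gamma_{aa}+4\|\nabla\partial_au\|_2^2)$.

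Sum over an orthonormal basis of $W$ and split at degree $D$. This gives $(1-\rho)\tr_W\Gamma\le5\eta D\tr_W\Gamma+4\eta m^{-2}$, so $\tr_W\Gamma\le m^{-2}$. Since $W$ has codimension at most $m$, we conclude that $\Psi(g)\le m\tau+m^{-2}$.

Now let $f'=(f_1,\dots,f_m)$. We have $S(f')\ge\alpha_\infty(\mu)-s\ge S(g)-s$, so $\Psi(f')\le\Psi(g)+s/\eta\le3m\tau$. The eigenvalues $\gamma_j$ of $\Gamma(f')$ thus satisfy $\sum\min(\gamma_j,\tau)\le6m\tau$. Let $V$ be spanned by the eigenvectors with $\gamma_j>\tau$. Then $\dim V\le6m$ and $I_V(f')\le6s/\eta$. The remaining parts contribute at most $Ds+m^{-2}$ to $I_V(f)$. \qed

\section{Reduction from dilute partitions to Gaussian maxima}\label{sec:dilute}

In this section we prove Theorem~\ref{thm:lower}(2). Three technical lemmas are proved in the appendices.

Fix $\rho<\tau<\tau'<1$ and a small $\eta>0$, and let $m\to\infty$. Put
\[
p=m^{-\eta},\quad\nu=\frac pm=\bPhi(a),\quad\bar a=a\min\{2,1/\rho\},\quad E_0=\nu^{1+\theta},\quad\omega=\nu^{(1-\tau')/(1+\tau')}.
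\]
We take $\eta$ so small that $1/m\le\omega\le p^4$. We write $A\lesssim B$ for $A\le m^{o(1)}B$, and $A=\tO(B)$ for $|A|\lesssim B$. All bounds are uniform in the dimension and in the sets and vectors involved. A halfspace of measure $\nu$ has stability $m^{o(1)}E_0$. The symbol $\avg$ denotes the average over $i\in[m]$.

We maximize $F(A)=\sum_{i\le m}S(A_i)$ over disjoint sets $A_1,\dots,A_m$ of a common measure $\nu'\sim\nu$. To obtain a vector $\mu$, split the remaining mass into $\lceil m^{10/\theta}\rceil$ equal parts. By \eqref{eq:sse} these contribute at most $m^{-10}$ to the stability, which we may ignore.

\subsection{Scores and their maximum}

A \emph{frame} is a list of unit vectors $v_1,\dots,v_m$ whose Gram matrix satisfies $G_{ij}\le1-(\log m)^{-2}$ for $i\ne j$. Put $Z_i=\inr{v_i}x$. When $i$ is fixed, we write $x=(Z_i,x^\perp)$ and let $\E_i$ be the conditional expectation given $x^\perp$. Define
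\[
\zeta_i=\max_{j\ne i}\frac{\inr{v_j}{x^\perp}}{1-G_{ij}},\quad J_i(y,x^\perp)=1_{\{\zeta_i\le y\}},\quad g_i(y)=\Pr[\zeta_i\le y],\quad\psi(y)=\Pr[\max_jZ_j\le y].
\]
The score $Z_i$ is the largest exactly when $Z_i\ge\zeta_i$. Hence $\psi'=\varphi\sum_ig_i$. The frame condition also gives
\begin{equation}\label{eq:transversal}
|Z_i-\max_{j\ne i}Z_j|\gtrsim|Z_i-\zeta_i|.
\end{equation}
Both $\psi$ and $g_i$ are $\tO(1)$-Lipschitz on $[a-1,\infty)$. For $g_i$, apply Nazarov's inequality to the terms of variance at least $1/4$, and a union bound to the others.

Let $q(z)=1_{\{z>a\}}\Phi(z)^{m-1}$, $\nu_0=\E q$ and $U=T_\rho q$. Let $\cK$ be the kernel of $T_\rho$ with respect to $\gamma$ on $\R$. Then $U'(z)=\rho\int\cK(z,y)\varphi(y)\,dq(y)$, where $dq$ is a probability measure on $[a,\infty)$ with mass at least $1-p$ at $a$. Consequently
\begin{equation}\label{eq:U}
\begin{gathered}
U'\gtrsim\nu^\theta\ \text{ on }[a-1,\bar a+1],\qquad\int_a^\infty U'\varphi\lesssim E_0,\\
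U'(z)=(1+o(1))\rho\,\cK(a,a)\varphi(a)=m^{o(1)}\nu^\theta\quad\text{if }|z-a|=o(1/a).
\end{gathered}
\end{equation}

We measure the excess overlap of the halfspaces $\{Z_i>y\}$ by
\[
X(y)=\psi(y)-\Phi(y)^m,\qquad\cX=\int_a^\infty U'X,\qquad\cG=\cX+E_0.
\]
Given the sets $A_i$, let $e_i=1_{A_i}-q(Z_i)$ and
\[
\cD(A)=\E\big(U(\max_jZ_j)-U(a)\big)_+-\sum_i\E\big[1_{A_i}(U(Z_i)-U(a))\big]\ge0.
\]
For independent scores, the first expectation equals $m\E[q\,(U-U(a))]$. Expanding $S(q(Z_i)+e_i)$ therefore gives, for every frame,
\begin{equation}\label{eq:identity}
F(A)=F_0-2\cX-2\cD(A)+\sum_iS(e_i),\qquad F_0=mS(q)+2mU(a)(\nu'-\nu_0).
\end{equation}
Our task is to show that the last sum cannot make up for $\cX$ and $\cD$.

Say that $A$ is \emph{aligned} with the frame if $|\nu'-\nu_0|\le\nu m^{-3/5}$ and, for each $i$, $\gamma(A_i\triangle\{Z_i>a\})\le p^{1/20}\nu$ and $\E[x^\perp1_{A_i}]=0$.

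\begin{lemma}\label{lem:half}
If $|\nu'-\nu_0|\le\nu m^{-3/5}$ and $n\ge m^{\eta/2}$, then every maximizer of $F$ in $\R^n$ is aligned with some frame.
\end{lemma}

The next lemma says that when $\cG$ is small, the scores behave as if they were independent. For a level $y\ge a$, define
\begin{gather*}
M=T_{\sqrt\tau}1_{\{\max Z_j\le y\}},\qquad\Lambda=T_{\sqrt\tau}\sum_j1_{\{Z_j>y\}},\qquad D_i=T_{\sqrt\tau}J_i(y,\cdot)-\Phi(y)^{m-1},\\
\tX=X_++\omega,\qquad Y=\psi-\avg g_i+3y\varphi(y).
\end{gather*}
Let $d\pi=\nu^{-1}(y-a)\varphi(y)\,dy$ on $[a,\bar a]$.

\begin{lemma}\label{lem:fields}
For every frame, $Y\ge0$, $\cG\ge E_0/2$, and
\begin{equation}\label{eq:gain}
mE_0\int Y\,d\pi\lesssim\cG,\qquad mE_0\int_a^{\bar a}X_+\,dy\lesssim p\,\cG.
\end{equation}
Moreover, the following hold at each level $y\in[a,\bar a]$.
\begin{enumerate}
\item[(a)] $\E|M-e^{-\Lambda}|+\E(M-\Phi(y)^m)^2\lesssim\tX$.
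\item[(b)] $\varphi(y)^2\big(\|G\|_F^2+|\sum v_i|^2\big)\lesssim\tX$.
\item[(c)] $D_i=(\E_iM-\Phi(y)^m)-s_i+\Delta_i$, where $0\le s_i\lesssim1$ and $\|\Delta_i\|_2^2\lesssim\tX$. The numbers $\varepsilon_i(y)=\E s_i$ satisfy $\avg\varepsilon_i\lesssim Y+\tX$.
\item[(d)] If $\tau'\ge3\tau$, then
\[
\avg\varepsilon_i\lesssim Y+\nu+\tX\sqrt{\|G\|_{op}/m}+\tX^2,\qquad\avg\|\Delta_i\|_2^2\lesssim\tX\|G\|_{op}/m+\tX^2.
\]
\end{enumerate}
\end{lemma}

\subsection{Bounding the gain from bending}

For fixed $i$, put
\[
\low(g)=(\E g)^2+|\E[x^\perp g]|^2,\qquad\cN(g)^2=S(g)+\nu^{\theta-1}\low(g).
\]
These also make sense for formal Hermite series with finite $S$. By \eqref{eq:sse} and the level-one inequality,
\begin{equation}\label{eq:N1}
\cN(g)^2\lesssim\|g\|_1^{1+\theta}\qquad\text{if }|g|\le1\text{ and }\|g\|_1\lesssim\nu.
\end{equation}
In particular, $\cN(g)^2\lesssim E_0\nu^{2\theta}$ if $|g|\le1_{\{Z_i>\bar a\}}$.

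Next, $\cK(y,y')^2\le\cK(y,y)\cK(y',y')$, and $\cK(y,y)^{1/2}\varphi(y)$ is a constant multiple of $\varphi(y)^{1/(1+\rho)}$. So if $g$ is supported on $\{Z_i\ge a-1\}$, then
\begin{equation}\label{eq:N2}
\cN(g)\lesssim\int\varphi(y)^{\frac1{1+\rho}}\|T_{\sqrt\rho}g(y,\cdot)\|_2\,dy,\qquad\cN(g)\lesssim\Big\|\int\varphi(y)^{\frac1{1+\rho}}|g(y,\cdot)|\,dy\Big\|_{1+\rho}.
\end{equation}
The second bound also uses hypercontractivity in $x^\perp$.

Let $\delta=p^{1/100}$, and call $i$ \emph{regular} if $1-g_i(a)\le\delta$. For later use we let the threshold $a$ move. Given functions $\xi_i(x^\perp)$ with $|\xi_i|\le m^{-1/3}$, define
\[
i^*=\arg\max_{j\in[m]}Z_j,\qquad Z_0=a-\xi_{i^*},\qquad C_i=\{i^*=i,\ Z_i>Z_0\},\qquad u_i=1_{A_i}-1_{C_i}.
\]
Let $f(x)=i$ on $A_i$, and $f(x)=0$ outside $\bigcup A_i$. The \emph{gap} at $x$ is $\max(Z_0,Z_{i^*})-Z_{f(x)}$. The \emph{regret} at $x$ is $U(\max(Z_0,Z_{i^*}))-U(Z_{f(x)})$, and $\cD_\xi$ is its expectation. Thus $\cD_0=\cD(A)$.

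Let $\Omega_i$ be the set where the gap is positive, $Z_i\le\bar a$ and $i\in\{i^*,f(x)\}$. Let $\cD^{(i)}$ be the integral of the regret over $\Omega_i$. Then $\sum_i\cD^{(i)}\le2\cD_\xi$.

\begin{lemma}\label{lem:coercive}
On $\Omega_i$ the regret is $\gtrsim\nu^\theta\min(1,\mathrm{gap})$. Also $\gamma(\Omega_i)\lesssim\nu w+\cD^{(i)}/(\nu^\theta w)$ for all $w\in(0,1/2]$. If $A$ is aligned, then
\[
\sum_{i\ \mathrm{regular}}S(u_i)\le(2\rho+o(1))\cD_\xi+\tO\Big(mE_0\nu^{2\theta}+\nu^{\theta-1}\sum_{i\ \mathrm{regular}}\low(u_i)\Big).
\]
\end{lemma}

We record two consequences of Lemma~\ref{lem:fields}. Let $\varsigma_i$ be the formal series supported on $a<Z_i\le\bar a$ with $T_{\sqrt\tau}\varsigma_i(y,\cdot)=-s_i$, and let $r=1+\rho/\tau<2$. By \eqref{eq:N2} and hypercontractivity,
\begin{equation}\label{eq:slack}
\cN(\varsigma_i)\lesssim\int_a^{\bar a}\varphi^{1/(1+\rho)}\varepsilon_i^{1/r}\,dy.
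\end{equation}
Since $\tX\le2p$, taking expectations in (c) gives $\varepsilon_i=1-g_i+\tO(\sqrt p)$.

If $i$ is regular, then $\varepsilon_i\lesssim\delta$ at every level, because $g_i$ is increasing. Apply Cauchy--Schwarz to \eqref{eq:slack}, with weight $y-a$, on the range $y\ge a+1/m$. This gives
\begin{equation}\label{eq:regular}
\cN(\varsigma_i)^2\lesssim E_0\Big(\delta^{2/r-1}\int\varepsilon_i\,d\pi+m^{-2}\Big).
\end{equation}
If $i$ is not regular, the Lipschitz bound on $g_i$ gives $\int\varepsilon_i\,d\pi\gtrsim\delta^3$. For aligned $A$, \eqref{eq:sse} then yields
\begin{equation}\label{eq:irregular}
S(e_i)\lesssim\delta^5E_0\lesssim\delta^2E_0\int\varepsilon_i\,d\pi.
\end{equation}

\begin{proposition}\label{prop:crude}
If $A$ is aligned, then $F(A)\le F_0-\cG+\tO(mE_0\omega)$.
\end{proposition}

\begin{proof}
Take $\xi=0$, and write $B_i$ for the resulting sets $C_i$. Then $e_i=u_i+\sigma_i$ with $\sigma_i=1_{B_i}-q(Z_i)$. The function $\sigma_i$ vanishes for $Z_i\le a$, and $T_{\sqrt\tau}\sigma_i(y,\cdot)=D_i$ for $y>a$. By Lemma~\ref{lem:fields}, \eqref{eq:N1} and \eqref{eq:N2}, we have $\cN(\sigma_i-\varsigma_i)^2\lesssim E_0\int_a^{\bar a}\tX\,dy$. Combining this with \eqref{eq:regular}, \eqref{eq:irregular}, (c) and \eqref{eq:gain}, we get, for some $c>0$,
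\[
\sum_{i\ \mathrm{regular}}\cN(\sigma_i)^2+\sum_{i\ \mathrm{not\ regular}}S(e_i)\lesssim p^c\,\cG+mE_0\omega.
\]
By alignment, $\low(u_i)\le2\low(\sigma_i)+2\nu^2m^{-6/5}$. Lemma~\ref{lem:coercive} now gives
\[
\sum_iS(e_i)\le(1+\rho)\cD(A)+o(\cG)+\tO(mE_0\omega).
\]
Insert this in \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Given $n$, let $m$ be least with $p^3/\omega\ge n$, and take $\nu'=\nu_0$. For an orthonormal frame, the sets $B_i$ have measure $\nu_0$ and $\cX=\cD(B)=0$. So $F(B)\ge F_0$.

A frame in $\R^n$ has $\|G\|_F^2\ge m^2/n$. By Lemma~\ref{lem:fields}(b), $\tX\gtrsim p^2/n\ge\omega/p$ on $[a,a+1]$, so $X_+\gtrsim p^2/n$ there. Hence $\cG\gtrsim mE_0p/n$ by \eqref{eq:gain}. Lemma~\ref{lem:half} and Proposition~\ref{prop:crude} give
\[
\alpha_\infty(\mu)-\alpha_n(\mu)\gtrsim mE_0\,p/n=p^2\nu^\theta/n.
\]
Also $\alpha_\infty(\mu)\lesssim mE_0$ by \eqref{eq:sse}. Both claims follow on taking $\tau'$ close to $\rho$ and $\eta$ small.
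\end{proof}

\section{The sharp exponent for large noise}

The error in Proposition~\ref{prop:crude} forces $m$ to exceed $n$ by a fixed power. To prove Theorem~\ref{thm:lower}(1), we reduce this error to $O(E_0)$.

Take $\tau'=3\tau$. We write $O^*(B)$ for a quantity bounded by $m^\kappa B$ for large $m$, where $\kappa$ tends to $0$ with $\max\{\tau,\rho/\tau,\eta\}$. This notation is used finitely many times. So we can fix an absolute constant $\tau$, and absolute bounds $\rho\le\rho_0\le\tau/32$ and $\eta\le\eta_0$, for which every $\kappa$ is below $1/100$. Put $t_0=\log(1/\rho_0)$.

Now $\bar a=2a$. Up to factors $O^*(1)$, the numbers $\nu$, $\nu^\theta$, $\omega$ and $\sqrt{E_0}$ all equal $1/m$. We call a term \emph{negligible} if it is $O^*(m^{-13/6})$. Such a term is $o(E_0)$, and hence $o(\cG)$.

Until the final proof, we fix a frame with
\begin{equation}\label{eq:apriori}
\cG=O^*(m^{-2}).
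\end{equation}

\subsection{Nearly orthogonal frames}

By \eqref{eq:gain}, both $\int_a^{2a}\tX\,dy$ and $\int Y\,d\pi$ are $O^*(1/m)$. Since $X$ and $Y$ are $\tO(1)$-Lipschitz, it follows that $\tX=O^*(m^{-1/2})$ on $[a,2a]$ and $Y=O^*(m^{-1/3})$ on $[a,a+1]$. Splitting the integral at $a+m^{-1/3}$ gives $\int_a^{2a}Y\varphi/\nu\,dy=O^*(m^{-2/3})$.

Lemma~\ref{lem:fields}(b) gives $\|G\|_F^2+|\sum v_i|^2=O^*(m)$. For a mean-zero function $\chi$ on $\R$, write $\Sigma\chi=\sum_j\chi(Z_j)$. The Hermite expansion then shows that
\begin{equation}\label{eq:sum}
\|\Sigma\chi\|_2^2=O^*(m)\|\chi\|_2^2.
\end{equation}
Since $\|G\|_{op}=O^*(m^{1/2})$, Lemma~\ref{lem:fields}(c) and (d) yield
\begin{equation}\label{eq:eps}
\begin{gathered}
mE_0\int\avg\varepsilon_i\,d\pi\lesssim\cG,\qquad\int_a^{2a}\avg\varepsilon_i\,\frac\varphi\nu\,dy=O^*(m^{-2/3}),\\
\int_a^{2a}\avg\|\Delta_i\|_2^2\,dy=O^*(m^{-3/2}),\qquad\avg\|D_i|_{y=a}\|_2^2=O^*(m^{-1/3}).
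\end{gathered}
\end{equation}
By \eqref{eq:sum} and hypercontractivity, $\|\Lambda-\E\Lambda\|_4=O^*(m^{-1/2})$. Linearizing $e^{-\Lambda}$ in Lemma~\ref{lem:fields}(a), we get
\begin{equation}\label{eq:linear}
M=\Phi(y)^m\big(1-(\Lambda-\E\Lambda)\big)+\Delta',\qquad\|\Delta'\|_{4/3}=O^*(\tX^{3/4}).
\end{equation}

\begin{lemma}\label{lem:Xi}
Let $\Xi=m^{-2}\big(|\sum v_j|^2+\sum_{i\ne j}G_{ij}^2\exp(\tau a^2(G_{ij})_+/4)\big)$. Then $mE_0\,p\,\Xi\lesssim\cG$.
\end{lemma}

\begin{proof}
Fix $y\in[a,a+1]$. Put $z=\tau y$, $\chi(x)=e^{zx-z^2/2}$ and $P=\{\max Z_j\le y\}$. Apply Lemma~\ref{lem:1d} of Appendix~\ref{app:poly}, with $b=y$, to the log-concave function $x\mapsto\Pr[\max_{j\ne i}Z_j\le y\mid Z_i=x]$. It gives
\[
g_i\,e^{-\beta_i(y-z)}\,\Phi(y-z-\beta_i)\le\E[1_P\chi(Z_i)].
\]
Here $\beta_i=\E[Z_i1_P]/\psi+\tO(\nu)$, which is $O^*(m^{-1/4})$ because $|\E[Z_i1_P]|\lesssim\tX^{1/2}$ by Lemma~\ref{lem:fields}(a).

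We have $\sum g_i\E[Z_i1_P]\le0$ by \eqref{eq:psd}. Also $\bPhi(y-z)=O^*(1/m)$ and $\avg g_i=\Phi(y)^m+O^*(m^{-1/3})$. Using $e^{-x}\ge1-x$, we find that the average of the left side is at least
\[
\psi-Y-\Phi(y)^m\bPhi(y-z)-\tO(1/m).
\]

The average of the right side is $\E[M\Upsilon]$, where $\Upsilon=\avg\exp(\sqrt\tau yZ_i-\tau y^2/2)$. As for $\Lambda$, we have $\|\Upsilon-1\|_4=O^*(m^{-1/2})$. By \eqref{eq:linear},
\[
\E[M\Upsilon]=\psi-\frac{\Phi(y)^m}m\sum_{i,j}\big(\bPhi(y-zG_{ij})-\bPhi(y)\big)+O^*(\tX^{3/4}m^{-1/2}).
\]
The diagonal terms match the term $\bPhi(y-z)$ above, up to $O(\nu)$. For the others, Taylor's formula gives
\[
\bPhi(y-zu)-\bPhi(y)-zu\varphi(y)\gtrsim\nu u^2\exp(\tau a^2u_+/4)\qquad(|u|\le1),
\]
and $\sum_{i\ne j}G_{ij}=|\sum v_j|^2-m$. Hence $p\,\Xi\lesssim Y+1/m+O^*(\tX^{3/4}m^{-1/2})$. Integrate over $[a,a+1]$ against $\pi$. The last term contributes $O^*(m^{-5/4})$, and \eqref{eq:gain} finishes the proof.
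\end{proof}

\subsection{Bending the boundary}

Let $\chi_y$ be $1_{(y,\infty)}$ with its Hermite components of degrees $0$ and $1$ removed. Define a function $\vartheta$ on $\R$, with components of degree at least $2$ only, and a function-valued measure $\fe$, by
\begin{equation}\label{eq:ansatz}
\fe(dy)=\Phi(y)^m\big(\vartheta\,\boldsymbol\delta_a(dy)-\chi_y1_{(a,2a]}(y)\,dy\big),\qquad U'(a)\vartheta=\int\cK(a,y)\varphi(y)\,T_\rho\fe(dy).
\end{equation}
Here $\boldsymbol\delta_a$ is a point mass. By \eqref{eq:U}, $c_*=\cK(a,a)\varphi(a)\Phi(a)^m/U'(a)$ is at most $2/\rho$. Since $T_\rho$ has norm $\rho^2$ in degrees at least $2$, the solution is
\begin{equation}\label{eq:series}
\vartheta=-\sum_{l\ge1}c_*^{l-1}\int_a^{2a}\frac{\cK(a,y)\varphi(y)\Phi(y)^m}{U'(a)}\,T_{\rho^l}\chi_y\,dy.
\end{equation}
The fraction in the integrand is $\tO(1)$.

Put $\xi=\Sigma\vartheta$ and $\xi_i=\E_i\xi$. We use these to define $C_i$, $u_i$ and $\cD_\xi$, replacing $\xi_i$ by $0$ in those definitions wherever $|\xi_i|>m^{-1/3}$. Let $e_i^*=\E_i\Sigma\fe$, viewed as a distribution in $(Z_i,x^\perp)$ with $y=Z_i$. Then
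\[
(T_\rho e_i^*)(z,\cdot)=\E_iR_z,\qquad\text{where}\quad R_z=\int\cK(z,y)\varphi(y)\,T_\rho\Sigma\fe(dy).
\]
Equation \eqref{eq:ansatz} says that $R_a=U'(a)\xi$.

\paragraph{Size estimates.}
Let $\|h\|_*=\|T_{\sqrt\rho}^{-1}h\|_2$. By \eqref{eq:sse} and \eqref{eq:sum}, both $\|\xi\|_*$ and $\int\|T_\rho\Sigma\fe(dy)\|_*$ are $O^*(m^{-1/2})$. Hence $S(e_i^*)=O^*(m^{-3})$. Put
\[
d_i=\frac1m+\|\xi-\xi_i\|_*+\int\|(1-\E_i)T_\rho\Sigma\fe(dy)\|_*=O^*(m^{-1/2}).
\]
If $h$ has pure Hermite degree $d$, the Poincar\'e inequality gives $\sum_i\|h-\E_ih\|_2^2\le d\|G\|_{op}\|h\|_2^2$. The factor $d$ is absorbed by replacing $\rho$ with $2\rho$. Therefore
\begin{equation}\label{eq:di}
\sum_id_i^2=O^*(m^{-1/2}).
\end{equation}

Hypercontractivity gives $\|h\|_{1/\rho}\le\|h\|_*$. Also, $\cK(z,y)\varphi(y)$ and its $z$-derivative are $O^*(1/m)$ for $|z|\le10a$ and $y\in[a,2a]$. So by Markov's inequality, outside a set of measure $m^{-15}$, for all $i$ and all $|z|\le10a$,
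\begin{equation}\label{eq:sup}
\begin{gathered}
|Z_i|\le10a,\qquad|\xi|+|\xi_i|=O^*(m^{-1/2}),\qquad|\xi-\xi_i|=O^*(d_i),\\
|R_z|+|\partial_zR_z|=O^*(m^{-3/2}),\qquad|R_z-\E_iR_z|=O^*(d_i/m).
\end{gathered}
\end{equation}
By Cauchy--Schwarz, the exceptional set contributes negligibly below.

Finally, a product of Hermite components of degrees $d$ and $d'$ has degree at most $d+d'$. Its $L^2$ norm is at most $3^{(d+d')/2}$ times the product of their norms. Summing a geometric series in $3\rho/\tau$, we obtain
\begin{equation}\label{eq:product}
|\E[Jhh']|\le2\|T_{\sqrt\tau}J\|_2\|h\|_*\|h'\|_*.
\end{equation}

\begin{lemma}\label{lem:decomp}
We have $e_i-e_i^*=u_i+\ell_i+\varsigma_i+b_i$. Here $\ell_i$ has pure degree one in $x^\perp$, and
\[
\cN(\ell_i)^2\lesssim E_0p^2\Xi,\qquad\avg\cN(\varsigma_i)=O^*(m^{-5/3}),\qquad\avg\cN(b_i)^2=O^*(m^{-10/3}).
\]
\end{lemma}

\begin{proof}
Write $e_i=u_i+\sigma_i+(1_{C_i}-1_{B_i})$. Lemma~\ref{lem:fields}(c) and \eqref{eq:linear} give
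\[
D_i=-\Phi(y)^m\,T_{\sqrt\tau}\E_i\Big(\Sigma\chi_y+\varphi(y)\sum_jZ_j\Big)-s_i+\Delta_i+\E_i\Delta'.
\]
This decomposes $\sigma_i$ on $a<Z_i\le2a$. The term $\Sigma\chi_y$ gives the continuous part of $e_i^*$. The linear term defines $\ell_i$, and $\cN(\ell_i)^2\lesssim E_0\nu^2|\sum v_j|^2$ by \eqref{eq:N2}. The bound on $\varsigma_i$ follows from \eqref{eq:slack}, \eqref{eq:eps} and Jensen's inequality.

The last two terms, and the part of $\sigma_i$ above $2a$, go into $b_i$. By \eqref{eq:N1}, \eqref{eq:N2}, \eqref{eq:eps} and hypercontractivity, the average of their squared $\cN$-norms is $O^*(m^{-7/2})$.

Now consider $1_{C_i}-1_{B_i}$ on a line parallel to $v_i$. Unless $|\zeta_i-a|\le|\xi_i|$, it equals
\begin{equation}\label{eq:slab}
J_i(a,x^\perp)\big(1_{\{Z_i>a-\xi_i\}}-1_{\{Z_i>a\}}\big).
\end{equation}
The excluded lines have probability $O^*(m^{-1/2})$, since $g_i$ is Lipschitz. So they cause an error $O^*(m^{-2})$ in $L^1$, and hence in $\cN$.

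Next replace the bracket in \eqref{eq:slab} by $\xi_i\boldsymbol\delta_a$. This costs $O^*(m^{-2})$ in $\cN$, because $y\mapsto\boldsymbol\delta_y$ is $O^*(1/m)$-Lipschitz near $a$ in the norm $S^{1/2}$. Last, replace $J_i(a,\cdot)$ by $\Phi(a)^m$. By \eqref{eq:product} and duality, this costs $\tO\big(\sqrt{E_0}\,(\|D_i|_{y=a}\|_2+\nu)\|\xi\|_*\big)$, whose mean square is $O^*(m^{-10/3})$ by \eqref{eq:eps}. What remains is the atomic part of $e_i^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(1)}

For $|u|\le1$ define
\[
\fB(u)=\iint\cK(y,y')\varphi(y)\varphi(y')\,\E[\fe(dy)\,T_{\rho u}\fe(dy')]-\varphi(a)U'(a)\Phi(a)^m\,\E[\vartheta\,T_u\vartheta].
\]
This function does not depend on the frame, and $\fB(1)=O^*(m^{-4})$. We claim that
\begin{equation}\label{eq:B}
|\fB(u)|\lesssim E_0\nu^2u^2\exp(8\rho a^2u_+).
\end{equation}
Indeed, $s\mapsto\E[\chi_yT_s\chi_{y'}]$ vanishes to second order at $0$. Its second derivative is the $s$-derivative of the bivariate normal density of correlation $s$ at $(y,y')$. So $\E[\chi_yT_s\chi_{y'}]=\tO(\nu^2s^2\exp(8a^2s_+))$ for $|s|\le1/2$ and $y,y'\in[a,2a]$. By \eqref{eq:series}, $\fB(u)$ is a combination of such terms with $s=\rho^lu$ and $l\ge1$. For each $l$ the total weight is $\tO(E_0\,l(2/\rho)^l)$. Summing over $l$ proves \eqref{eq:B}.

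\begin{proposition}\label{prop:fine}
Assume \eqref{eq:apriori}. For any disjoint sets $A_i$ of common measure $\nu'$,
\begin{equation}\label{eq:fine}
F(A)=F_0+m^2\fB(1)-2\cX-(2+o(1))\cD_\xi+\sum_iS(e_i-e_i^*)+o(\cG).
\end{equation}
If $A$ is aligned, then $F(A)\le F_0+m^2\fB(1)+2E_0-\cG$.
\end{proposition}

\begin{proof}
In \eqref{eq:identity}, expand
\[
S(e_i)=S(e_i^*)+2\E[(e_i-e_i^*)T_\rho e_i^*]+S(e_i-e_i^*),
\]
and apply Lemma~\ref{lem:decomp} to the middle term. The $\ell_i$ contribute zero, because $e_i^*$ has only degrees at least $2$ in $x^\perp$. The $\varsigma_i$ and $b_i$ contribute $O^*(m\cdot m^{-5/3}\cdot m^{-3/2})$ in total, which is negligible.

\emph{The terms $u_i$ cancel against the regret.} The definitions give
\[
\cD(A)=\cD(C)+\cD_\xi+\E\Big[(U(a)-U(Z_0))\sum_iu_i\Big].
\]
We compare both the last term and $\sum_i\E[u_iT_\rho e_i^*]$ with $\E[R_a\sum_iu_i]$. Only points with positive gap matter. The points with $\max Z_j>2a$ have measure $O^*(m^{-3})$ and contribute negligibly. Elsewhere, \eqref{eq:sup} and $R_a=U'(a)\xi$ give
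\begin{gather*}
U(a)-U(Z_0)-R_a=O^*(d_{i^*}/m),\qquad T_\rho e_i^*-R_{Z_i}=O^*(d_i/m),\\
\sum_iu_i(R_{Z_i}-R_a)=O^*(m^{-3/2})\,(\mathrm{gap}+m^{-1/2}).
\end{gather*}
By Lemma~\ref{lem:coercive}, the total error is $O^*\big(m^{-1/2}\cD_\xi+m^{-1}\sum_id_i\gamma(\Omega_i)\big)$. Bound $\gamma(\Omega_i)$ by the same lemma with $w=m^{1/4}d_i$, and use \eqref{eq:di}. The error becomes $O^*(m^{-1/4}\cD_\xi+m^{-9/4})$.

\emph{The remaining terms are explicit.} We have $\cD(C)=\sum_i\E\big[|1_{C_i}-1_{B_i}|\,|U(Z_i)-U(a)|\big]$. By \eqref{eq:slab}, this equals
\[
\tfrac12\varphi(a)U'(a)\sum_i\E[J_i(a,\cdot)\xi_i^2]+O^*(m^{-5/2}).
\]
By \eqref{eq:product} and \eqref{eq:eps}, replacing $J_i(a,\cdot)$ by $\Phi(a)^m$ is a negligible change. By orthogonality and \eqref{eq:di}, so is dropping the projections $\E_i$, both here and in $\sum_iS(e_i^*)$. Thus, up to negligible terms,
\[
\sum_iS(e_i^*)-2\cD(C)=m\sum_{j,l}\fB(G_{jl}).
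\]
By \eqref{eq:B} and $\rho\le\tau/32$, the terms with $j\ne l$ sum to $\tO(mE_0p^2\Xi)$. This is $o(\cG)$ by Lemma~\ref{lem:Xi}, and \eqref{eq:fine} follows.

Now suppose $A$ is aligned. By Lemmas~\ref{lem:Xi} and \ref{lem:decomp}, \eqref{eq:regular} and \eqref{eq:eps},
\[
\sum_{i\ \mathrm{regular}}\cN(\ell_i+\varsigma_i+b_i)^2\lesssim p^c\,\cG
\]
for some $c>0$. Also $\low(e_i-e_i^*)=\low(e_i)\le\nu^2m^{-6/5}$. So Lemma~\ref{lem:coercive} bounds the sum of $S(e_i-e_i^*)$ over regular $i$ by $(1+\rho)\cD_\xi+o(\cG)$. For the other indices, $S(e_i-e_i^*)\lesssim\delta^5E_0$, and these sum to $o(\cG)$ by \eqref{eq:irregular} and \eqref{eq:eps}. Insert these bounds in \eqref{eq:fine} and recall that $\cX=\cG-E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Given $n$, let $m$ be least with $m^{1-2\eta}\ge n$. An orthonormal frame in $\R^m$ has $\cX=0$, so it satisfies \eqref{eq:apriori}. By symmetry its sets $C_i$ have a common measure, which we take as $\nu'$. Lemma~\ref{lem:decomp} with $A=C$ gives $|\nu'-\nu_0|=O^*(m^{-5/3})\le\nu m^{-3/5}$. Since $\cD_\xi=0$ for $A=C$, \eqref{eq:fine} shows that these sets have value
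\[
F^*\ge F_0+m^2\fB(1)-E_0.
\]

Let $A$ maximize $F$ in $\R^n$, and suppose $F(A)\ge F^*-E_0$. By Lemma~\ref{lem:half}, $A$ is aligned with a frame in $\R^n$. Proposition~\ref{prop:crude} shows that this frame satisfies \eqref{eq:apriori}. Proposition~\ref{prop:fine} then gives $\cG\le4E_0$.

But $\|G\|_F^2\ge m^2/n$, so $\Xi\ge1/n-1/m$. Lemma~\ref{lem:Xi} now gives $\cG\gtrsim m^\eta E_0$, a contradiction. Hence
\[
\alpha_\infty(\mu)-\alpha_n(\mu)\ge E_0-m^{-10}\ge n^{-2/(1+\rho)-O(\eta)}.
\]
Since $\eta$ may be arbitrarily small, the theorem follows.
\end{proof}

\appendix

\section{Optimal parts are close to halfspaces}

We prove Lemma~\ref{lem:half}. Robust forms of Borell's theorem appear in \cite{MN,Eldan,Lu}. We need one whose error is polynomially small relative to the measure of the set.

\paragraph{Each part is nearly as stable as a halfspace.}
Let $B=\bigcup_{j\ne i}A_j$. Let $H$ be a halfspace of measure $\nu'$ with uniformly random normal $v$, and put $\chi_v=1_HT_\rho1_H$. We can replace $A_i$ by a set that contains $H\setminus B$ and avoids $B$. Hence $S(A_i)\ge S(H)-2\E[1_B\chi_v]$.

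Hypercontractivity gives $\E[\chi_v\chi_{v'}]\le S(H)^{2/(1+|\inr v{v'}|)}$. For independent $v,v'$ we have $|\inr v{v'}|\le n^{-1/4}$, except with probability $2e^{-\sqrt n/2}$. So $\|\E_v\chi_v\|_2\lesssim E_0$. Since $\gamma(B)\le2p$, Cauchy--Schwarz gives $S(A_i)\ge(1-p^{1/3})S(H)$.

\paragraph{Its barycenter is nearly maximal.}
Let $\sigma=p^{2/9}$. Let $V(x)$ be the stability of a halfspace of measure $x$ at correlation $\rho'=(\rho-\sigma)/(1-\sigma)$. Condition on a common component of variance $\sigma$ and apply Borell's theorem. This gives $S(A)\le\E V(T_{\sqrt\sigma}1_A)$ for every set $A$, with equality for halfspaces.

With $\theta'=(1-\rho')/(1+\rho')$, differentiation gives $V''(\bPhi(b))=2\sqrt{\theta'}\,e^{(1-\theta')b^2/2}$. Thus $V''(\nu')=m^{o(1)}\nu^{\theta-1}$. Moreover, the second-order Taylor remainder of $V$ at $\nu'$ is $\tO(\nu^{\theta-2}|x-\nu'|^3)$ on $[0,1]$. On $[\nu/2,1/2]$ this follows by bounding $V'''$, and elsewhere by bounding each term separately.

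Let $W_d(A)$ be the Hermite weight of $1_A$ in degree $d$, where $\gamma(A)=\nu'$. Applying \eqref{eq:sse} at correlation $1/\log m$ shows that $\sum_{d\ge j}(2\sigma)^dW_d(A)\lesssim\sigma^j\nu^2$ for $j=1,2$. By hypercontractivity, $\|T_{\sqrt\sigma}1_A-\nu'\|_3\lesssim\sqrt\sigma\,\nu$. Therefore
\[
\E V(T_{\sqrt\sigma}1_A)=V(\nu')+\tfrac12V''(\nu')\,\sigma W_1(A)+\tO(\sigma^{3/2}E_0).
\]
Comparing $A_i$ with $H$, we obtain $W_1(H)-W_1(A_i)\lesssim p^{1/9}\nu^2$.

\paragraph{Conclusion.}
Let $v_i$ be the direction of $\E[x1_{A_i}]$, and let $H=\{Z_i>b\}$ have measure $\nu'$. Then
\[
\int_{A_i\triangle H}|Z_i-b|\,d\gamma=\sqrt{W_1(H)}-\sqrt{W_1(A_i)}\lesssim p^{1/9}\nu,
\]
so $\gamma(A_i\triangle H)\lesssim p^{1/18}\nu$. Since $|\nu'-\nu|\le2p\nu$, the alignment conditions hold.

Finally, $A_i$ and $A_j$ are disjoint, so $\gamma(\{Z_i>a\}\triangle\{Z_j>a\})\ge\nu$. This measure is at most $C\varphi(a)|v_i-v_j|$. Hence $1-G_{ij}\ge c/\log m$, and the $v_i$ form a frame. \qed

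\section{The Gaussian measure of a polytope}\label{app:poly}

In this appendix, $r=\varphi/\Phi$ and $h(b)=b+r(b)=-(\log r)'(b)$. The function $r$ is decreasing, while $h$ is positive and increasing. Comparisons of the following kind go back to Szarek and Werner \cite{SW}. Truncated exponentials are also central to Mulgund's comparison of Gaussian maxima \cite{Mulgund}.

\begin{lemma}\label{lem:1d}
Let $f:\R\to[0,1]$ be log-concave. Put $I=\int_{-\infty}^bf\varphi$ and $N=\int_{-\infty}^bxf\varphi$, and suppose $I>0$. Define $\beta$ by $\beta-r(b-\beta)=N/I$. For every nondecreasing $\chi\ge0$,
\[
f(b)\int_{-\infty}^be^{\beta(x-b)}\chi\varphi\le\int_{-\infty}^bf\chi\varphi.
\]
Moreover,
\begin{equation}\label{eq:1d}
f(b)\le\frac I{\Phi(b)}+h(b)f(b)\,\frac{N+\varphi(b)f(b)}I.
\end{equation}
\end{lemma}

\begin{proof}
Choose $c$ so that $f_0=ce^{\beta x}$ has the same values of $I$ and $N$ as $f$. If $f=f_0$ almost everywhere on $(-\infty,b]$, the first claim is clear. Otherwise $f-f_0$ changes sign at least twice. By log-concavity, it is positive exactly on an interval with endpoints $z_1<z_2<b$, and $f/f_0$ is nonincreasing on $[z_2,b]$. Then
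\[
\int_{-\infty}^{z_2}(f-f_0)\chi\varphi\ge\chi(z_1)\int_{-\infty}^{z_2}(f-f_0)\varphi\ge0,
\]
and $1\ge f/f_0\ge f(b)/f_0(b)$ on $(z_2,b]$. The first claim follows.

Taking $\chi=1$ gives $\alpha:=f(b)\varphi(b)/I\le r(b-\beta)$. We may assume $\alpha>0$. Write $\alpha=r(b')$, so $b'\ge b-\beta$. Then $b'+\alpha=h(b')\ge h(b-\beta)=b-N/I$. Since $\log r$ is concave,
\[
\alpha\le r(b-\alpha-N/I)\le r(b)\exp\big(h(b)(\alpha+N/I)\big).
\]
Now use $e^{-x}\ge1-x$ to get \eqref{eq:1d}.
\end{proof}

\begin{lemma}\label{lem:sidak}
Let $v_i$ be distinct unit vectors and $P=\{x:\inr{v_i}x\le b_i\text{ for all }i\}$. Then
\[
\gamma(P)^2\ge\prod_i\Phi(b_i)^2-\sum_ir(b_i)^2.
\]
\end{lemma}

\begin{proof}
Suppose $\gamma(P)>0$, and let $\alpha_i=\partial_{b_i}\log\gamma(P)\le\varphi(b_i)/\gamma(P)$. Translating $P$ shows that $\E[x1_P]=-\gamma(P)\sum\alpha_iv_i$. By Pr\'ekopa's theorem, \eqref{eq:1d} applies in each direction $v_i$, and it gives
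\[
\sum_i\frac{\alpha_i-r(b_i)}{h(b_i)}\le\sum_i\alpha_i^2-\Big|\sum_i\alpha_iv_i\Big|^2\le\sum_i\alpha_i^2.
\]
Move the thresholds by $db_i/ds=1/h(b_i)$, so that $r(b_i(s))=e^{-s}r(b_i)$. Write $\Pi=\prod\Phi(b_i)$. Wherever $\gamma(P)>0$,
\[
\frac d{ds}\frac{\gamma(P)^2}{\Pi^2}\le\frac{2e^{-2s}\sum_ir(b_i(0))^2}{\Pi(0)^2}.
\]
The ratio tends to $1$ as $s\to\infty$. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fields}]
Let $P=\{\max Z_j\le y\}$. As above, $\E[x1_P]=-\varphi(y)\sum g_iv_i$. Hence
\begin{equation}\label{eq:psd}
\sum_ig_i\,\E[Z_i1_P]\le0.
\end{equation}

\emph{Proof of \eqref{eq:gain}.} Averaging \eqref{eq:1d} over the directions $v_i$ gives $\avg g_i\le\psi/\Phi+h\varphi/\psi$, so $Y\ge0$. Next, $(\psi e^{m\bPhi})'=-m\varphi e^{m\bPhi}(Y-3y\varphi)$. Integrating, and using $e^{-m\bPhi}\ge\Phi^m$, we get
\[
X(y)+2m\varphi(y)^2\ge\frac m2\int_y^\infty\varphi Y\ge0.
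\]
Multiply by $U'$ and integrate. By \eqref{eq:U}, $m\int_a^\infty U'\varphi^2\lesssim pE_0$. This gives \eqref{eq:gain} and $\cG\ge E_0/2$.

\emph{Proof of (a).} $M(x)$ is the measure of a polytope with thresholds $b_i=(y-\sqrt\tau Z_i)/\sqrt{1-\tau}$, and $\Lambda=\sum\bPhi(b_i)$. Let $\Theta=\sum(\bPhi(b_i)^2+\varphi(b_i)^2)$. Since $\varphi(b)\lesssim\bPhi(b)+m^{-10}$, \eqref{eq:sse} at correlation $\tau$ gives $\E\Theta\lesssim\omega$. By Lemma~\ref{lem:sidak}, $M\ge e^{-\Lambda}-C\Theta$ when $\Lambda\le3$. (This is trivial if some $b_i<0$.)

Put $\Lambda_0=\Lambda-\E\Lambda$, and let $L=e^{-\E\Lambda}(1-\Lambda_0)$ be the tangent line to $e^{-\Lambda}$ at $\E\Lambda$. When $\Lambda>3$ we have $L\le-\Lambda/2$. So everywhere
\[
M-L+C\Theta\ge c\big(\min(|\Lambda_0|,\Lambda_0^2)+|M-e^{-\Lambda}|\big).
\]
As $\E L\ge\Phi(y)^m$, the right side has expectation $\tO(\tX)$. This proves (a).

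The same argument works with $\tau'$ in place of $\tau$. Comparing Hermite expansions then gives $\E|\nabla M|^2\lesssim\tX$. If $\tau'\ge3\tau$, hypercontractivity also gives $\E(M-\Phi(y)^m)^4\lesssim\tX^2$.

\emph{Proof of (b).} We have just seen that $\E|\Lambda_0|\lesssim\tX^{1/2}$, and $|\Lambda_0|\le m$. So $|\Cov(\Lambda,Q)|\lesssim\tX^{1/2}$ for any polynomial $Q$ of degree at most two and bounded variance, since $Q$ has exponential tails. For $Q=\sum(Z_i^2-1)/\|G\|_F$, the covariance is $\tau y\varphi(y)\|G\|_F$. For $Q=\inr ex$ with $|e|=1$, it is $\sqrt\tau\varphi(y)\inr e{\sum v_i}$.

\emph{Proof of (c) and (d).} Let $M_i=\E_iM$, $N_i=\tau^{-1/2}\E_i\partial_{v_i}M$ and $\hat g_i=T_{\sqrt\tau}J_i(y,\cdot)$. Apply $T_{\sqrt\tau}$, in the variable $x^\perp$ only, to the indicator of $\{\max_{j\ne i}Z_j\le y\}$. The result is log-concave in $Z_i$. For this function and $b=y$, the quantities $I$, $N$, $f(b)$ of Lemma~\ref{lem:1d} are $M_i$, $N_i$, $\hat g_i$. On $\{M_i\ge1/2\}$ define
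\[
s_i=\frac{M_i}{\Phi(y)}+h(y)\hat g_i\,\frac{N_i+\varphi(y)\hat g_i}{M_i}-\hat g_i,
\]
and put $s_i=0$ elsewhere. By \eqref{eq:1d}, $0\le s_i\lesssim1$. The decomposition in (c) then holds with $|\Delta_i|\lesssim|N_i|+\nu+1_{\{M_i<1/2\}}$.

The gradient bound gives $\|N_i\|_2^2\lesssim\tX$ and $\avg\|N_i\|_2^2\lesssim\tX\|G\|_{op}/m$. The probability $p_i=\Pr[M_i<1/2]$ is $\tO(\tX)$, and it is $\tO(\tX^2)$ if $\tau'\ge3\tau$. This proves the bounds on $\Delta_i$, and shows that $\|D_i\|_2^2\lesssim\varepsilon_i+\tX$.

Finally, take expectations in the definition of $s_i$, and replace $\hat g_i/M_i$ by $g_i/\psi$. Since $\E N_i=\E[Z_i1_P]$, we obtain
\[
\varepsilon_i=\psi-g_i+\frac{h(y)}\psi\,g_i\,\E[Z_i1_P]+\tO\Big(\nu+p_i+\|N_i\|_2\,(\varepsilon_i+\tX)^{1/2}\Big).
\]
Average over $i$, and use \eqref{eq:psd} and Cauchy--Schwarz. After absorbing the term containing $\varepsilon_i$,
\[
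\avg\varepsilon_i\lesssim Y+\nu+\avg p_i+\tX\sqrt{\|G\|_{op}/m}.
\]
This gives (d). It also gives (c), because $\|G\|_{op}\le m$.
\end{proof}

\section{Regret controls the change in stability}

We prove Lemma~\ref{lem:coercive}. There are two kinds of points in $\Omega_i$. If $i^*=i$ and $f(x)\in\{0,i\}$, the gap equals $|Z_i-(a-\xi_i)|$. Otherwise the gap is $\gtrsim|Z_i-\zeta_i|$, by \eqref{eq:transversal}.

In both cases $Z_{f(x)}\le Z_i\le\bar a$, and the winning score is at least $a-m^{-1/3}$. So \eqref{eq:U} gives the pointwise bound on the regret. Also, the points with gap at most $w\le1/2$ have $Z_i\ge a-w-m^{-1/3}$, and they occupy length $\tO(w)$ on each line parallel to $v_i$. Together with Markov's inequality, this gives the bound on $\gamma(\Omega_i)$.

Now let $A$ be aligned, let $i$ be regular, and set $w=\delta^{\theta/2}$. Call a line parallel to $v_i$ \emph{free} if $\zeta_i<a-\sqrt w$. Since $g_i$ is Lipschitz, the other lines have probability $\tO(\sqrt w)$. The part of $u_i$ with $Z_i>\bar a$ has $\cN^2\lesssim E_0\nu^{2\theta}$. The rest is supported in $\Omega_i$, and we split it into three pieces.

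\paragraph{Gap at most $w$, on free lines.}
Call this piece $u'$. Its points are far from $\zeta_i$, so they are of the first kind. In particular, these pieces are disjoint for different $i$. On each line, let $M_+$ and $M_-$ be the one-dimensional Gaussian measures of $\{u'=1\}$ and $\{u'=-1\}$. These sets lie on opposite sides of $a-\xi_i$. So the regret $\cD'$ on this piece satisfies
\[
\cD'\ge(1-o(1))\frac{U'(a)}{2\varphi(a)}\,\E[M_+^2+M_-^2].
\]
In this window $\cK=(1+o(1))\cK(a,a)$. Expanding $M_+-M_-$ in Hermite polynomials and using \eqref{eq:U}, we get
\[
S(u')\le\cK(a,a)\Big((\rho^2+o(1))\E[M_+^2+M_-^2]+\low(u')\Big)\le(2\rho+o(1))\cD'+\tO(\nu^{\theta-1})\low(u').
\]

\paragraph{Gap at most $w$, on the other lines.}
Call this piece $u''$. On each line it lies within $\tO(w)$ of the two points $\zeta_i$ and $a-\xi_i$. A subset of length $l$ near such a point $z\ge a-1$ has regret $\gtrsim\nu^\theta\varphi(z)l^2\gtrsim(\varphi(z)^{1/(1+\rho)}l)^2$. So the function $\int\varphi^{1/(1+\rho)}|u''|\,dy$ has squared $L^2$ norm $\tO(\cD^{(i)})$. It is supported on a set of measure $\tO(\sqrt w)$. By \eqref{eq:N2} and H\"older's inequality, $\cN(u'')^2\lesssim w^{\theta/2}\cD^{(i)}$.

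\paragraph{Gap above $w$.}
This piece $u'''$ has $\|u'''\|_1\lesssim\cD^{(i)}/(w\nu^\theta)$. By alignment and regularity, also $\|u'''\|_1\le\gamma(A_i\triangle C_i)\lesssim\delta\nu$. So \eqref{eq:N1} gives $\cN(u''')^2\lesssim\delta^\theta\cD^{(i)}/w=w\cD^{(i)}$.

\medskip
Bound $\low(u')$ by a constant times the sum of $\low(u_i)$ and the values of $\low$ on the other pieces. Then add the pieces using $S(g+g')\le(1+\iota)S(g)+(1+\iota^{-1})S(g')$ with $\iota=1/\log m$. Since $w$ is a negative power of $m$, summing over regular $i$ proves the lemma. \qed

\end{document}
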